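\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sO}{\mathscr O}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{Sharp lower bounds for the orbifold second Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,D)$ be a log-canonical pair of dimension $n\ge3$, with reduced boundary
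or log-smooth in codimension two, such that $K_X+D$ is movable. We prove that
\[
c_2(X,D)\cdot A^{n-2}\ge \tfrac{n}{2(n+1)}\vol(K_X+D)^{2/n}(A^n)^{(n-2)/n}
\]
for every ample divisor $A$. This turns the pseudoeffectivity theorem of
Rousseau and Taji into a sharp estimate, in all dimensions. We deduce it from a
lower bound for $3c_2-c_1^2$, with optimal constant and optimal exponent, which
contains the inequalities of both Miyaoka and Yau. We determine when equality
holds for big $K_X+D$, and we extend the second bound to log-smooth pairs with
$K_X+D$ pseudoeffective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two classical theorems bound the second Chern class of a complex projective
manifold $X$ of dimension $n$ from below. If $K_X$ is nef, Miyaoka \cite{Miy87}
shows that
\begin{equation}\label{eq:Miy}
(3c_2-c_1^2)\cdot H_1\cdots H_{n-2}\ge0
\end{equation}
for all ample divisors $H_i$. If $K_X$ is ample, Yau \cite{Yau77} obtains a
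better constant, but for a single polarization:
\begin{equation}\label{eq:Yau}
\bigl(2(n+1)c_2-nc_1^2\bigr)\cdot K_X^{n-2}\ge0.
\end{equation}

Rousseau and Taji \cite[Thms.~1.1, 1.2]{RT16} proved the pseudoeffectivity of
$c_2$ and the inequality \eqref{eq:Miy} for threefold pairs with isolated lc
singularities and \emph{movable} $K_X+D$. They later treated log-smooth pairs of
any dimension with $K_X+D$ pseudoeffective, at the cost of a non-positive error
term \cite{RT22}. For singular varieties with nef canonical divisor we refer to
\cite{IMM25,IJZ26,Lan26}. The inequality \eqref{eq:Yau} has been extended in
\cite{GKPT19,GT22,IJZ25,Mul26}, where the improved constants require
polarizations built from the canonical class. Some restriction of this kind is
necessary: for arbitrary $H_i$, the number $3$ in \eqref{eq:Miy} is optimal even
when $K_X$ is ample (Remark~\ref{rem:exp}).

We show that Yau's constant nevertheless governs every polarization, once
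$c_1^2$ is replaced by a volume. We write $c_i=c_i(X,D)$ and
\[
H=H_1\cdots H_{n-2},\qquad
V=\vol(K_X+D)^{2/n}\prod_{i=1}^{n-2}(H_i^n)^{1/n}.
\]

\begin{theorem}\label{thm:c2}
Let $(X,D)$ be a projective lc pair of dimension $n\ge3$. Assume that $D$ is
reduced, or that $(X,D)$ is log-smooth in codimension two. If
$K_X+D\in\overline{\mathrm{Mov}}^1(X)$, then for all ample divisors
$H_1,\dots,H_{n-2}$ we have
\begin{equation}\label{eq:c2}
c_2\cdot H\ \ge\ \frac{n}{2(n+1)}\,V .
\end{equation}
\end{theorem}

The Chern classes are the orbifold ones, computed on a dlt model if necessary
(Subsection~\ref{sub:orb}). Under the hypotheses of \cite[Thm.~1.1]{RT16} they
are those of $(\Omega^1_X\log D)^{**}$. The conclusion $c_2\cdot A\ge0$ of that
theorem thus becomes
\[
c_2\cdot A\ \ge\ \tfrac38\vol(K_X+D)^{2/3}(A^3)^{1/3}.
\]

Theorem~\ref{thm:c2} follows from our second result, which interpolates between
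\eqref{eq:Miy} and \eqref{eq:Yau}.

\begin{theorem}\label{thm:MY}
In the setting of Theorem~\ref{thm:c2}, put $\theta=V/(c_1^2\cdot H)$, with
$\theta=0$ if the denominator vanishes. Then $0\le\theta\le1$ and
\begin{equation}\label{eq:MY}
(3c_2-c_1^2)\cdot H\ \ge\ \frac{n-2}{2(n+1)}\;\theta^{\frac{n}{2(n-2)}}\;c_1^2\cdot H .
\end{equation}
If $K_X+D$ is big, then equality holds in \eqref{eq:c2} or \eqref{eq:MY} if and
only if every $H_i$ is numerically proportional to $K_X+D$ and
$(2(n+1)c_2-nc_1^2)\cdot(K_X+D)^{n-2}=0$.
\end{theorem}

For $X$ klt and $D=0$, the varieties in the equality case are the singular ball
quotients of \cite{GKPT20}. In every dimension, the constants in \eqref{eq:c2}
and \eqref{eq:MY} are optimal. The exponent of $\theta$ cannot be lowered, even
at the price of a smaller positive constant.

Movability can be dropped if one uses the Zariski decomposition relative to $H$
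(Definition~\ref{def:Zar} and Lemma~\ref{lem:Zar}).

\begin{theorem}\label{thm:psef}
Let $(X,D)$ be a projective log-smooth pair of dimension $n\ge3$ with $K_X+D$
pseudoeffective, and let $H_1,\dots,H_{n-2}$ be ample. Let $K_X+D=P+N$ be an
$H$-Zariski decomposition. Put $\theta=V/(P^2\cdot H)$, with $\theta=0$ if the
denominator vanishes. Then $0\le\theta\le1$ and
\begin{equation}\label{eq:psef}
(3c_2-c_1^2)\cdot H\ \ge\ \frac{n-2}{2(n+1)}\;\theta^{\frac{n}{2(n-2)}}\,P^2\cdot H
+\frac{n-3}{2n}\,N^2\cdot H .
\end{equation}
\end{theorem}

The coefficient of $N^2\cdot H\le0$ is also optimal. An inequality with an error
term was first claimed in \cite{LM97}; see \cite[Sect.~8]{RT16} for the gap in
its proof. In \cite[Thm.~1.2]{RT22} the whole right-hand side is $N^2\cdot H$,
and sharper coefficients are discussed in Section~4 of that paper. The new
feature of \eqref{eq:psef} is its first term, which is positive exactly when
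$K_X+D$ is big.

Like Miyaoka, we apply Bogomolov's inequality and the Hodge index theorem to the
Harder--Narasimhan (HN) filtration of the cotangent sheaf. The first part of the
filtration is treated with Simpson's Higgs field \cite{Sim88}, as in
\cite{IMM25}. Section~\ref{sec:Bog} provides the Bogomolov inequality that we
need. Earlier arguments use that the HN slopes are non-negative. We use a lower
bound for their \emph{product}, which we derive in Section~\ref{sec:slopes} from
Monge--Amp\`ere equations and Trusiani's special Fujita approximations
\cite{Tru26}. The theorems are proved in Section~\ref{sec:proof}, and
Section~\ref{sec:opt} contains the examples.

\section{Definitions and background}

We work over $\mathbb C$. A \emph{pair} $(X,D)$ consists of a normal projective
variety of dimension $n\ge3$ and a $\bQ$-divisor with coefficients in $[0,1]$,
such that $K_X+D$ is $\bQ$-Cartier. It is \emph{log-smooth} if $X$ is smooth and
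$D$ has simple normal crossing support. A log-resolution $\pi:X'\to X$ is always
given the boundary $D'$ formed by the strict transform of $D$ and the reduced
exceptional divisor. If $(X,D)$ is lc, then $K_{X'}+D'-\pi^*(K_X+D)$ is effective
and exceptional, so the volume does not change.

\subsection{The intersection form}
Fix nef and big $\bQ$-Cartier divisors $H_1,\dots,H_{n-2}$ on $X$, and set
\[
q(A,B)=A\cdot B\cdot H,\qquad q(A)=q(A,A).
\]
One of $A$ and $B$ may be a Weil divisor. If $f:Y\to X$ is surjective and
generically finite, we denote pull-backs by the same letters and divide all
intersection numbers on $Y$ by $\deg f$. The Hodge index theorem reads
\begin{equation}\label{eq:Hodge}
q(P)\,q(\xi)\le q(P,\xi)^2\qquad\text{whenever } q(P)>0 .
\end{equation}
For nef classes we have the Khovanskii--Teissier inequalities
\cite[Sect.~1.6]{Laz04}:
\begin{equation}\label{eq:KT}
(A_1\cdots A_p\cdot B_1\cdots B_{n-p})^p\ge\prod_{i=1}^p(A_i^p\cdot B_1\cdots B_{n-p}).
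\end{equation}

\begin{definition}
An $\mathbb R$-Cartier divisor $P$ is \emph{$H$-nef} if $q(P,E)\ge0$ for every
prime divisor $E$.
\end{definition}

By the projection formula, this property is preserved by pull-back under any $f$
as above. The cone $\overline{\mathrm{Mov}}^1(X)$ is the closed convex cone
generated by effective divisors whose restricted base locus contains no divisor.
Its classes are therefore pseudoeffective and $H$-nef.

\begin{lemma}\label{lem:KT}
Let $X$ be smooth, $L$ a big $\bQ$-divisor and $P$ an $H$-nef divisor with
$q(P)>0$. Then
\[
q(L,P)^2\ge q(P)\vol(L)^{2/n}\prod_i(H_i^n)^{1/n}.
\]
\end{lemma}

\begin{proof}
Take a Fujita approximation $\pi^*L=A+E$, with $A$ ample, $E$ effective and $A^n$
close to $\vol(L)$. Then $q(L,P)\ge q(A,P)\ge0$, and $q(A,P)^2\ge q(P)q(A)$ by
\eqref{eq:Hodge}. Now bound $q(A)$ by \eqref{eq:KT} with $p=n$.
\end{proof}

\subsection{Zariski decomposition}
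The following notion is modelled on \cite{RT22}. The existence proof follows
Bauer's argument for surfaces \cite{Bau09}.

\begin{definition}\label{def:Zar}
An \emph{$H$-Zariski decomposition} of a pseudoeffective $\bQ$-Cartier divisor
$L$ is an expression $L=P+N$ in $\bQ$-Cartier divisors such that $P$ is $H$-nef,
$N$ is effective, $q(P,N)=0$, and $q(Q,N)=0$ for some big and $H$-nef
$\bQ$-Cartier divisor $Q$.
\end{definition}

If $L$ is $H$-nef, we can take $N=0$ and $Q$ ample.

\begin{lemma}\label{lem:Zar}
If $X$ is smooth, every pseudoeffective $\bQ$-divisor $L$ has an $H$-Zariski
decomposition.
\end{lemma}

\begin{proof}
Let $N_\sigma$ be Nakayama's negative part, so that $L-N_\sigma$ is movable
\cite[Chap.~III]{Nak04}. Among the real divisors $0\le N\le N_\sigma$ for which
$P=L-N$ is $H$-nef, choose one with least coefficient sum. Let $N_i$ be its
components. Distinct prime divisors pair non-negatively under $q$. Minimality
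therefore gives $q(P,N_i)=0$, and it shows that no non-zero effective combination
of the $N_i$ is $H$-nef.

By Perron--Frobenius, the largest eigenvalue of $(q(N_i,N_j))$ has an eigenvector
with non-negative entries. This eigenvalue must then be negative. So the matrix
is negative definite, and its inverse has non-positive entries. The equations
$q(L-N,N_i)=0$ show that $N$ is rational. For $A$ ample, the divisor
$Q=A+\sum a_iN_i$ orthogonal to all $N_i$ has $a_i\ge0$, so it is big and
$H$-nef.
\end{proof}

\subsection{Orbifold Chern classes}\label{sub:orb}
We recall Mumford's construction in the form that we need,
cf.~\cite[Sect.~3]{GKPT19} and \cite{GT22}.

\begin{definition}
A pair $(X,D)$ has \emph{orbifold charts in codimension two} if the complement of
a closed set $Z$ of codimension at least three is covered by the images of
finitely many quasi-finite morphisms $p:U\to X$ of the following kind. The
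variety $U$ is smooth and affine, $p$ is \'etale in codimension one, and
$p^*D=\sum d_j\{z_j=0\}$ for some \'etale coordinates $z_1,\dots,z_n$ on $U$.
\end{definition}

This holds if $(X,D)$ is log-smooth in codimension two. It also holds if $(X,D)$
is lc, $D$ is reduced and $X$ has quotient singularities in codimension two, for
instance if $X$ is klt. Indeed, a reduced lc divisor on a smooth variety has
normal crossings in codimension two.

If an lc pair with reduced boundary has no such charts, we compute its Chern
numbers on a crepant $\bQ$-factorial dlt model \cite[Thm.~3.1]{KK10}, against the
pull-backs of the $H_i$. Such a model has klt underlying variety and reduced
boundary. Our results hold for every choice of model.

\begin{setup}\label{setup}
Let $(X,D)$ be lc with orbifold charts in codimension two, and let $aD$ be
integral. Choose a finite Galois extension of $\mathbb C(X)$, with group $G$,
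containing the function fields of the charts and $a$-th roots of their
coordinates. Let $\widehat X$ be the normalization of $X$ in this field.

Since $G$ is transitive on fibres, over $X\setminus Z$ the map $\widehat X\to X$
factors locally through a chart. The forms $z_j^{-d_j}dz_j$ generate a
$G$-invariant locally free sheaf there. The local definitions agree because in
codimension one they all give the orbifold cotangent sheaf of $(X,D)$.

Let $Y\to\widehat X$ be an equivariant resolution such that the preimage $B$ of
the support of $D$ has simple normal crossings, and write $f:Y\to X$ for the
induced map. As $z_j^{-d_j}dz_j=z_j^{1-d_j}\,d\log z_j$, our sheaf pulls back to
a subsheaf of $\Omega^1_Y(\log B)$ on $Y\setminus f^{-1}(Z)$. We extend it to a
$G$-invariant reflexive subsheaf
\[
\sE\subset\Omega^1_Y(\log B).
\]
\end{setup}

Cycles supported over $Z$ have numerically trivial intersection with $H$. Hence
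$c_1(\sE)=K_X+D$ modulo the kernel of $q$, and the numbers
\[
c_1^2\cdot H=q(K_X+D),\qquad c_2\cdot H:=c_2(\sE)\cdot H
\]
do not depend on the extension. By passing to a common cover, one sees that they
do not depend on $Y$ either.

\subsection{Distributions}
A \emph{distribution} is a saturated subsheaf $\sF\subset T_X$, not necessarily
integrable. Put $K_\sF=-c_1(\sF)$. Let $D_\sF$ be the part of $D$, with its
coefficients, formed by the components to which $\sF$ is not generically tangent.
For $\sF=T_X$ we have $K_\sF+D_\sF=K_X+D$.

\begin{lemma}\label{lem:descent}
In Set-up~\ref{setup}, let $\sE'\subset\sE$ be saturated, $G$-invariant and of
corank $r$. There is a distribution $\sF$ of rank $r$ on $X$ such that
\[
q\bigl(c_1(\sE/\sE'),P\bigr)=q(K_\sF+D_\sF,P)
\]
for every $\bQ$-Cartier divisor $P$ on $X$.
\end{lemma}

\begin{proof}
By Galois descent, $\sE'$ is generically the annihilator of a distribution $\sF$.
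Then $(\sE/\sE')^*$ is the saturated subsheaf of $\sE^*$ that $\sF$ defines.
Consider the generic point of a prime divisor $\{z_1=0\}\subset X$ with
coefficient $d$ in $D$. Above it, $\sE^*$ has the basis
$z_1^d\partial_1,\partial_2,\dots,\partial_n$.

If $\sF$ is tangent to the divisor, a basis of $\sF$ is also a basis of
$(\sE/\sE')^*$. Otherwise $\sF$ has a basis $v_1,\dots,v_r$ with $v_1(z_1)=1$ and
$v_i(z_1)=0$ for $i>1$. Then $z_1^dv_1,v_2,\dots,v_r$ is a basis of
$(\sE/\sE')^*$. Thus $f_*c_1(\sE/\sE')=\deg f\cdot(K_\sF+D_\sF)$, and the
projection formula applies.
\end{proof}

\section{A Bogomolov inequality for $H$-nef polarizations}\label{sec:Bog}

Let $(Y,B)$ be log-smooth with $B$ reduced. A \emph{Higgs sheaf} is a
torsion-free sheaf $\sV$ with a map $\phi:\sV\to\sV\otimes\Omega^1_Y(\log B)$
such that $\phi\wedge\phi=0$. Stability is tested on $\phi$-invariant subsheaves.
We use Langer's version of Simpson's inequality.

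\begin{theorem}[{\cite[Thm.~7.6]{Lan22}}]\label{thm:Langer}
Let $A_1,\dots,A_{n-1}$ be ample. If a Higgs sheaf $\sV$ of rank $R$ is
semistable with respect to $A_1\cdots A_{n-1}$, then
\[
\bigl(2Rc_2(\sV)-(R-1)c_1^2(\sV)\bigr)\cdot A_2\cdots A_{n-1}\ge0 .
\]
\end{theorem}

The reference treats reflexive sheaves. The torsion-free case follows, since
taking the double dual does not increase $c_2$.

For an $H$-nef $\bQ$-divisor $P$, put
\[
\mu_P(\sV)=\tfrac1R\,q(c_1(\sV),P),\qquad
\tau(\sV)=\bigl(c_1^2(\sV)-2c_2(\sV)\bigr)\cdot H .
\]
The number $\tau$ is additive in exact sequences. The curve class $P\cdot H$ is
movable by \cite{BDPP13}, so HN filtrations for $\mu_P$ exist \cite{GKP16}. The
next proof is the usual change of polarization, cf.~\cite{Lan04}.

\begin{proposition}\label{prop:Bog}
Let $P$ be an $H$-nef $\bQ$-divisor with $q(P)>0$, and let $\sV$ be a
$\mu_P$-semistable Higgs sheaf of rank $R$. Then
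\[
\tau(\sV)\le\frac{q(c_1(\sV))}{R}\le\frac{R\,\mu_P(\sV)^2}{q(P)} .
\]
\end{proposition}

\begin{proof}
The second inequality is \eqref{eq:Hodge}. We prove the first by induction on
$R$, for all $P$ at once. For $R=1$ it says that $c_2(\sV)\cdot H\ge0$, which is
clear.

Suppose first that $\sV$ is not stable. It is then an extension of semistable
Higgs sheaves $\sV'$ and $\sV''$ of the same slope and of smaller ranks $R'$ and
$R''$. The class $\xi=c_1(\sV')/R'-c_1(\sV'')/R''$ has $q(\xi,P)=0$, so
$q(\xi)\le0$. By induction,
\[
\tau(\sV)\le\frac{q(c_1(\sV'))}{R'}+\frac{q(c_1(\sV''))}{R''}
=\frac{q(c_1(\sV))}{R}+\frac{R'R''}{R}\,q(\xi)\le\frac{q(c_1(\sV))}{R}.
\]

Now let $\sV$ be stable, and fix an ample divisor $A$. For an invariant subsheaf
$\sW$ of rank strictly between $0$ and $R$, set
\[
a(\sW)=\mu_P(\sV)-\mu_P(\sW)>0,\qquad b(\sW)=\mu_A(\sW)-\mu_A(\sV).
\]
These numbers lie in $\frac1m\mathbb Z$ for a fixed $m$. Moreover, the slopes of
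subsheaves of $\sV$ against any fixed product of nef classes are bounded above.

If $b(\sW)\ge0$ for some $\sW$, it follows that $b/a$ attains its maximum. Take
$t=a/(a+b)\in(0,1]$ for a maximizing subsheaf. Then $\sV$ is semistable but not
stable for $(1-t)P+tA$. This divisor is $H$-nef and has positive square, so the
first case applies.

Otherwise $b\le-1/m$ for all $\sW$. Then $\sV$ is stable with respect to
$A\cdot\prod(H_i+\eps A)$ for small rational $\eps>0$. Apply
Theorem~\ref{thm:Langer} and let $\eps\to0$.
\end{proof}

\section{Slopes of the orbifold cotangent sheaf}\label{sec:slopes}

Campana and P\u{a}un \cite{CP19} proved that the HN slopes of the orbifold
cotangent sheaf are non-negative when $K_X+D$ is pseudoeffective. In this section
we establish the quantitative form that our argument requires.

\begin{proposition}[The product of the slopes]\label{prop:slopes}
In Set-up~\ref{setup}, assume that $K_X+D$ is pseudoeffective. Let $P$ be an
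$H$-nef $\bQ$-Cartier divisor on $X$ with $q(P)>0$. Let $\mu_1\ge\dots\ge\mu_n$
be the HN slopes of $\sE$ for $\mu_P$, each repeated according to the rank of its
graded piece. Then $\mu_n\ge0$ and
\[
n\,(\mu_1\cdots\mu_n)^{1/n}\ge\sqrt{q(P)\,V}.
\]
\end{proposition}

The proof rests on two lemmas about log-smooth pairs.

\begin{setup}\label{setup:L}
Let $(X,D)$ be log-smooth with $K_X+D$ big. For $1\le r\le n$ let $\sF_r$ be a
distribution of rank $r$. Given rational numbers
$w_1\ge\dots\ge w_n>w_{n+1}=0$, put
\[
L=\sum_{r=1}^n(w_r-w_{r+1})(K_{\sF_r}+D_{\sF_r}),\qquad W=w_1\cdots w_n .
\]
On a log-resolution $\pi:(X',D')\to(X,D)$, the induced distributions define a
divisor $L'$ in the same way, and $\pi_*L'=L$.
\end{setup}

The first lemma combines Enoki's curvature method \cite{Eno88}, as developed in
\cite{Gue16,GT22}, with the pointwise use of the inequality of arithmetic and
geometric means found in Demailly's proof of \eqref{eq:KT} \cite{Dem93}.

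\begin{lemma}\label{lem:MA}
In Set-up~\ref{setup:L}, every nef $\bQ$-divisor $A$ satisfies
\[
L\cdot A^{n-1}\ge\bigl(W\vol(K_X+D)\bigr)^{1/n}(A^n)^{1-1/n}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1 (Reduction).}
Neither side changes when we pass to a log-resolution and pull $A$ back. By
Fujita approximation we may therefore assume that $K_X+D\sim_\bQ M+E$, with $M$
ample and $E$ effective, and prove the inequality with $M^n$ in place of the
volume. By continuity we may take $A$ ample, and we may replace $D$ and $M$ by
$(1-\delta)D$ and $M-\delta D$ for small rational $\delta>0$. Thus
$D=\sum_{k\ge1}d_kD_k$ with $0<d_k<1$.

\smallskip\noindent
\emph{Step 2 (Two Monge--Amp\`ere equations).}
Write $D_k=\operatorname{div}(s_k)$ and $E=b\operatorname{div}(s_0)$ with $b>0$.
Choose smooth metrics with $|s_k|\le1$ and Chern forms $\beta_k$, so that
$dd^c\log|s_k|^2=-\beta_k$ where $s_k\ne0$. Fix a K\"ahler form $\eta\in c_1(M)$
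and a smooth volume form $\nu$ with
\[
dd^c\log\nu+\sum_{k\ge1}d_k\beta_k=\eta+b\beta_0 .
\]
For $0<\eps<1$, the Aubin--Yau theorem gives a K\"ahler form
$\eta_\eps=\eta+dd^c\varphi_\eps$ with
\[
\eta_\eps^n=e^{\varphi_\eps}(|s_0|^2+\eps)^b\prod_{k\ge1}(|s_k|^2+\eps)^{-d_k}\,\nu .
\]
Below, $C$ denotes constants independent of $\eps$. Integration gives
$\int e^{\varphi_\eps}|s_0|^{2b}\nu\le C$, so $\int\varphi_\eps\,\nu\le C$ by
Jensen's inequality. Since $\varphi_\eps$ is $\eta$-plurisubharmonic, we get
$\sup\varphi_\eps\le C$. Put
\[
\nu_\eps=e^{\varphi_\eps}(|s_0|^2+\eps)^b\prod_{k\ge1}|s_k|^{-2d_k}\,\nu,
\qquad
g_\eps=\prod_{k\ge1}\Bigl(\frac{|s_k|^2}{|s_k|^2+\eps}\Bigr)^{d_k}\le1 .
\]
Then $\eta_\eps^n=g_\eps\nu_\eps$ and $\nu_\eps\le C\prod|s_k|^{-2d_k}\nu$.
Dominated convergence gives $\int(1-g_\eps)\nu_\eps\to0$. Hence
$c_\eps:=A^n/\int\nu_\eps$ tends to $A^n/M^n$.

The densities of $c_\eps\nu_\eps$ are bounded in $L^p$ for some $p>1$. By
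Ko{\l}odziej's theorem \cite{Kol98}, there are positive currents
$\omega_\eps\in c_1(A)$ with uniformly bounded potentials such that
\[
\omega_\eps^n=c_\eps\nu_\eps .
\]
The right-hand side is a smooth volume form times $\prod|s_k|^{-2d_k}$. So, by
\cite[Thm.~A]{GP16}, $\omega_\eps$ is a K\"ahler metric outside $D$ with cone
singularities along $D$. This means that where $D=\sum d_j\{z_j=0\}$, it is
quasi-isometric to $\sum_j|z_j|^{-2d_j}\,i\,dz_j\wedge d\bar z_j$.

We need three estimates. First, since $g_\eps^{1/n}\ge g_\eps$,
\begin{equation}\label{eq:mass}
\int\Bigl(\frac{\eta_\eps^n}{\omega_\eps^n}\Bigr)^{1/n}\omega_\eps^n
\ge c_\eps^{1-1/n}M^n\longrightarrow(M^n)^{1/n}(A^n)^{1-1/n}.
\end{equation}
Second, set $\chi_\eps=\eps/(|s_0|^2+\eps)$. We have
$\beta_0+dd^c\log(|s_0|^2+\eps)\ge\chi_\eps\beta_0$, so outside $D$
\begin{equation}\label{eq:Ric}
-\Ric\omega_\eps=\eta_\eps+b\bigl(\beta_0+dd^c\log(|s_0|^2+\eps)\bigr)
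\ge\eta_\eps-C\chi_\eps\eta .
\end{equation}
Third, the potentials being uniformly bounded, the Chern--Levine--Nirenberg
inequality gives $\int-\log|s_0|\;\eta\wedge\omega_\eps^{n-1}\le C$. The set
$\{|s_0|^2<\sqrt\eps\}$ thus has mass $O(1/|\log\eps|)$ for
$\eta\wedge\omega_\eps^{n-1}$. Outside this set $\chi_\eps\le\sqrt\eps$, and so
\begin{equation}\label{eq:error}
\int\chi_\eps\,\eta\wedge\omega_\eps^{n-1}\longrightarrow0 .
\end{equation}

\smallskip\noindent
\emph{Step 3 (The degree of a distribution).}
Fix $\eps$ and write $\omega=\omega_\eps$. Let $\rho_1\le\dots\le\rho_n$ be the
eigenvalues of $-\Ric\omega$ with respect to $\omega$. They are bounded, because
$\Ric\omega$ extends smoothly to $X$ and $\omega$ dominates a K\"ahler form. We
claim that every distribution $\sF$ of rank $r$ satisfies
\begin{equation}\label{eq:degree}
(K_\sF+D_\sF)\cdot A^{n-1}\ge\frac1n\int(\rho_1+\dots+\rho_r)\,\omega^n .
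\end{equation}

Let $\sigma$ be the section of $\bigwedge^rT_X\otimes\sO_X(K_\sF)$ defined by
$\sF$. Measure it with $\omega$ and a smooth metric on $\sO_X(K_\sF)$, and put
\[
u=\log|\sigma|^2+\sum_{D_k\subset D_\sF}d_k\log|s_k|^2 .
\]
Locally write $\sigma=\sum\sigma_I\partial_I$. If $\sF$ is tangent to
$\{z_j=0\}$, then $z_j$ divides $\sigma_I$ whenever $j\in I$. The cone estimate
therefore shows that $u$ is bounded above.

On a K\"ahler manifold, the $\omega$-trace of the curvature of the tangent bundle
is the Ricci endomorphism. Hence, outside $D$ and the zeros of $\sigma$,
\[
\tr_\omega dd^cu\ge\rho_1+\dots+\rho_r-\tr_\omega\beta ,
\]
where $\beta$ is a smooth form in $c_1(K_\sF+D_\sF)$. For $\delta>0$, the
superlevel sets of $v=u+\delta\sum_{k\ge1}\log|s_k|^2$ are compact in this open
set. Stokes' theorem gives $\int_{\{v\ge-t\}}dd^cv\wedge\omega^{n-1}\le0$ for
every regular value $-t$. Letting $t\to\infty$ and then $\delta\to0$, we obtain
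\[
\int(\rho_1+\dots+\rho_r)\,\omega^n\le n\int\beta\wedge\omega^{n-1}.
\]
As $\omega$ has bounded potentials, $\beta\wedge\omega^{n-1}$ puts no mass on
proper analytic subsets. This proves \eqref{eq:degree}.

\smallskip\noindent
\emph{Step 4 (Conclusion).}
Let $0<\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\eta_\eps$ with
respect to $\omega_\eps$. By \eqref{eq:Ric} and the min-max principle,
$\rho_i\ge\lambda_i-C\chi_\eps\tr_{\omega_\eps}\eta$. Summing \eqref{eq:degree}
over the $\sF_r$, with coefficients $w_r-w_{r+1}$, gives
\[
L\cdot A^{n-1}\ge\int\frac1n\sum_iw_i\lambda_i\;\omega_\eps^n
-C\int\chi_\eps\,\eta\wedge\omega_\eps^{n-1}.
\]
Finally, $\frac1n\sum w_i\lambda_i\ge(W\,\eta_\eps^n/\omega_\eps^n)^{1/n}$. The
lemma follows from \eqref{eq:mass} and \eqref{eq:error}.
\end{proof}

To apply this on higher models we must control discrepancies. The following
theorem, conjectured by Chi Li, does so.

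\begin{theorem}[{Trusiani \cite[Thm.~B and Lem.~4.3]{Tru26}}]\label{thm:Tru}
Let $F$ be a big $\bQ$-divisor on a smooth projective variety $X$. There are
birational morphisms $\pi_k:X_k\to X$ from smooth projective varieties and
decompositions $\pi_k^*F=A_k+E_k$, with $A_k$ an ample and $E_k$ an effective
$\bQ$-divisor, such that
\[
A_k^n\to\vol(F)\qquad\text{and}\qquad K_{X_k/X}\cdot A_k^{n-1}\to0 .
\]
\end{theorem}

By the orthogonality estimate \cite[Thm.~4.1]{BDPP13}, we then also have
$\pi_k^*F\cdot A_k^{n-1}\to\vol(F)$.

\begin{lemma}\label{lem:vol}
In Set-up~\ref{setup:L} we have $\vol(L)\ge W\vol(K_X+D)$.
\end{lemma}

\begin{proof}
Let $\pi:X'\to X$ be a log-resolution. A distribution $\sF$ of rank $r$ is
defined by a section of $\Omega_X^{n-r}\otimes\sO_X(K_\sF-K_X)$ without
divisorial zeros. Pulling this form back gives
$K_{\sF'}\le\pi^*K_\sF+K_{X'/X}$. Every exceptional divisor appears in
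$K_{X'/X}$, so we also have $D'_{\sF'}\le\pi^*D_\sF+K_{X'/X}$. Hence, up to
$\bQ$-linear equivalence,
\begin{equation}\label{eq:disc}
L'\le\pi^*L+2w_1K_{X'/X}.
\end{equation}

Put $c=W\vol(K_X+D)>0$ and fix an ample divisor $A$. Let $t\ge0$ be a rational
number such that $F=L+tA$ is big, and apply Theorem~\ref{thm:Tru} to $F$. After
further blow-ups, which keep $A_k$ nef and do not affect the limits, each $\pi_k$
is a log-resolution. Lemma~\ref{lem:MA} on $X_k$ and \eqref{eq:disc} give
\[
c^{1/n}(A_k^n)^{1-1/n}\le\bigl(\pi_k^*F+2w_1K_{X_k/X}\bigr)\cdot A_k^{n-1}.
\]
In the limit we get $\vol(F)\ge c$. So the continuous function
$t\mapsto\vol(L+tA)$ on $[0,\infty)$ takes no value in $(0,c)$. It is positive
for large $t$, hence it is at least $c$ everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slopes}]
The HN filtration of $\sE$ is $G$-invariant. By Lemma~\ref{lem:descent}, a term
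of corank $r$ gives a distribution $\sF_r$ with
\[
q(K_{\sF_r}+D_{\sF_r},P)=\mu_{n-r+1}+\dots+\mu_n .
\]
For the other values of $r$, choose $\sF_r$ arbitrarily. These equalities persist
on a log-resolution, so we may now assume that $(X,D)$ is log-smooth.

Each $K_{\sF_r}+D_{\sF_r}$ is pseudoeffective by \cite{CP19}. One can also see
this from Lemma~\ref{lem:vol}: add $\eps$ times a general very ample divisor to
$D$, take $w_i=1$ for $i\le r$ and $w_i=\eps$ for $i>r$, and let $\eps\to0$.
Thus $\mu_n\ge0$, and we may assume that $K_X+D$ is big.

Take $w_i=1/(\mu_{n+1-i}+\eps)$ with $\eps>0$ rational. Then $w_r\ne w_{r+1}$
only if $r$ is the corank of a term of the filtration. Therefore
\[
0\le q(L,P)=\sum_iw_i\,\mu_{n+1-i}\le n .
\]
Lemmas~\ref{lem:KT} and~\ref{lem:vol} give
$n^2\ge q(P)\,V\prod(\mu_i+\eps)^{-2/n}$. Let $\eps\to0$.
\end{proof}

\section{A Miyaoka--Yau inequality for arbitrary polarizations}\label{sec:proof}

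We first isolate the elementary inequality that produces the constant and the
exponent.

\begin{lemma}\label{lem:num}
Let $x_1,\dots,x_n\ge0$ have sum $1$, and let $2\le r\le n$. Put
\[
y=\frac{x_1+\dots+x_r}{r+1},\qquad
\Sigma=(r+1)y^2+\sum_{i>r}x_i^2,\qquad
\Pi=n^nx_1\cdots x_n .
\]
If $x_i\le y$ for all $i>r$, then
\[
1-3\Sigma\ge\frac{n-2}{n+1}\,\Pi^{1/(n-2)} .
\]
If equality holds and $\Pi>0$, then $\Pi=1$.
\end{lemma}

\begin{proof}
Set $y_i=y$ for $3\le i\le r$ and $y_i=x_i$ for $i>r$. All sums and products
below run over $3\le i\le n$. We have $3y+\sum y_i=1$ and
$\Sigma=3y^2+\sum y_i^2$. Put $z=(n+1)y$ and $u_i=3(y-y_i)\in[0,1]$. Then
$\sum u_i=3(z-1)$, so $z\ge1$, and
\[
1-3\Sigma=(1-3y)(1+3y)-3\sum y_i^2=\sum y_i(1+u_i).
\]
Since $1+u\ge2^u$ on $[0,1]$ and $8>e^2$, we have
\[
\prod(1+u_i)\ge8^{z-1}\ge e^{2(z-1)}\ge z^2,
\]
with strict inequality if $z>1$. The inequality of arithmetic and geometric means
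now gives
\[
1-3\Sigma\ge(n-2)\Bigl(z^2\prod y_i\Bigr)^{1/(n-2)} .
\]
On the other hand, $x_1\cdots x_r\le(1+\frac1r)^ry^r\le(1+\frac1n)^ny^r$. Hence
\[
\Pi\le(n+1)^ny^2\prod y_i=(n+1)^{n-2}z^2\prod y_i ,
\]
and the inequality follows. Equality with $\Pi>0$ forces $z=1$. Then
$y_i=y=1/(n+1)$ for all $i$, so $1-3\Sigma=\frac{n-2}{n+1}$ and $\Pi=1$.
\end{proof}

All the inequalities of the introduction come from the next statement.

\begin{theorem}\label{thm:general}
Let $(X,D)$ be an lc pair with orbifold charts in codimension two, and let
$H_1,\dots,H_{n-2}$ be nef and big. Assume that $K_X+D$ is pseudoeffective and
has an $H$-Zariski decomposition $P+N$. Then $V\le q(P)$, and \eqref{eq:psef}
holds. If $V>0$ and \eqref{eq:psef} is an equality, then $\theta=1$.
\end{theorem}

\begin{proof}
\emph{Step 1 (Removing the negative part).}
We twist by a fraction of $N$, in the spirit of \cite{Miy84}. In
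Set-up~\ref{setup}, adjoin also roots of local equations of a Cartier multiple of
$N$, so that $\frac1nf^*N$ is integral. Put
\[
\sG=\sE\otimes\sO_Y(-\tfrac1nf^*N)\subset\Omega^1_Y(\log B).
\]
Then $c_1(\sG)=P$ modulo the kernel of $q$, and
$c_2(\sG)\cdot H=c_2\cdot H-\frac{n-1}{2n}q(N)$. Consequently
\begin{equation}\label{eq:twist}
(3c_2-c_1^2)\cdot H=\tfrac12\bigl(q(P)-3\tau(\sG)\bigr)+\tfrac{n-3}{2n}\,q(N).
\end{equation}
For any polarization orthogonal to $N$, the sheaves $\sG$ and $\sE$ have the same
HN slopes. Note also that $q(P)=q(P,K_X+D)\ge0$.

\smallskip\noindent
\emph{Step 2 (The case $q(P)=0$).}
Let $Q$ be as in Definition~\ref{def:Zar}. Writing $Q$ as the sum of an ample
divisor $A$ and an effective one, we find $q(Q)\ge q(Q,A)\ge q(A)>0$. For
rational $\eps>0$, the divisor $P_\eps=P+\eps Q$ is $H$-nef and orthogonal to
$N$, and $q(P_\eps)>2\eps\,q(P,Q)\ge0$.

The HN slopes $\mu_i$ of $\sG$ for $P_\eps$ are non-negative, and their sum is
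$\eps\,q(P,Q)$. Apply Proposition~\ref{prop:Bog} to the graded pieces, with zero
Higgs field, and use Proposition~\ref{prop:slopes}. This gives
\[
\max\{\tau(\sG),V\}\le\frac{(\sum\mu_i)^2}{q(P_\eps)}\le\frac{\eps}{2}\,q(P,Q).
\]
Thus $\tau(\sG)\le0$ and $V=0$, and \eqref{eq:twist} settles this case.

\smallskip\noindent
\emph{Step 3 (A semistable Higgs sheaf).}
From now on $q(P)>0$. Let $\mu_i$ be the HN slopes of $\sG$ for $P$, and put
$x_i=\mu_i/q(P)$. Then $x_1\ge\dots\ge x_n\ge0$ and $\sum x_i=1$.
Proposition~\ref{prop:slopes} gives
\begin{equation}\label{eq:Pi}
\theta^{n/2}\le\Pi=n^nx_1\cdots x_n\le1 .
\end{equation}
In particular $V\le q(P)$. Put $S_k=x_1+\dots+x_k$ and $S_0=0$. Every subsheaf of
$\sG$ of rank $k$ has degree at most $S_k\,q(P)$.

Let $r\in\{1,\dots,n\}$ be the largest index maximizing $S_k/(k+1)$, and let
$y>0$ be the maximum. Then $x_r\ge y$, and $x_{r+1}<y$ if $r<n$. So the HN
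filtration has a term $\sG'$ of rank $r$. Consider the Higgs sheaf
\[
\sV=\sG'\oplus\sO_Y,\qquad\phi(\alpha,g)=(0,1)\otimes\alpha .
\]
A non-zero invariant subsheaf, of rank $k+1$ say, meets $\sO_Y$ in a non-zero
ideal. Its image in $\sG'$ thus has rank $k$, and its degree is at most
$S_k\,q(P)\le(k+1)y\,q(P)$. Hence $\sV$ is semistable of slope $y\,q(P)$.

Apply Proposition~\ref{prop:Bog} to $\sV$ and to the HN pieces of $\sG/\sG'$.
Since $\tau(\sV)=\tau(\sG')$, we obtain
\begin{equation}\label{eq:Sigma}
\tau(\sG)\le\Bigl((r+1)y^2+\sum_{i>r}x_i^2\Bigr)q(P).
\end{equation}

Suppose that $r=1$. Then $\sG'$ is saturated of rank one in a reflexive sheaf, so
it is a line bundle. The first inequality of Proposition~\ref{prop:Bog} for $\sV$
reads $\tau(\sG')\le\frac12\tau(\sG')$. Hence $\tau(\sG')\le0$ and
$\tau(\sG)\le q(P)\sum_{i\ge2}x_i^2$. Moreover $x_2<x_1/2$, so $x_2<S_2/3$. Thus
\eqref{eq:Sigma} remains true with $r=2$ and $y=S_2/3$, and we still have
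$x_i\le y$ for $i>r$.

\smallskip\noindent
\emph{Step 4 (Conclusion).}
In all cases Lemma~\ref{lem:num} applies. Together with \eqref{eq:Sigma} and
\eqref{eq:Pi}, it gives
\[
q(P)-3\tau(\sG)\ge\frac{n-2}{n+1}\,\Pi^{\frac1{n-2}}\,q(P)
\ge\frac{n-2}{n+1}\,\theta^{\frac n{2(n-2)}}\,q(P).
\]
By \eqref{eq:twist}, this is \eqref{eq:psef}. If $V>0$ and equality holds, then
$\theta^{n/2}=\Pi=1$ by the last assertion of the lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:c2}, \ref{thm:MY} and~\ref{thm:psef}]
Theorem~\ref{thm:psef} is a special case of Theorem~\ref{thm:general}. If $K_X+D$
is movable, then it is $H$-nef, and so is its pull-back to a dlt model. Taking
$N=0$ gives \eqref{eq:MY}, with $0\le\theta\le1$ and $V=\theta\,c_1^2\cdot H$.

Put $a=\frac{n-2}{2(n+1)}<1$. The exponent in \eqref{eq:MY} is at most $2$, and
$\theta^2\ge2\theta-1$. Hence
\[
3c_2\cdot H\ge\bigl(1+a(2\theta-1)\bigr)\,c_1^2\cdot H
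=(1+a)V+(1-a)(1-\theta)\,c_1^2\cdot H .
\]
As $1+a=\frac{3n}{2(n+1)}$, this proves \eqref{eq:c2}.

Now let $F=K_X+D$ be big. By the above, equality in \eqref{eq:c2} or
\eqref{eq:MY} implies $\theta=1$. If all $H_i$ are proportional to $F$, then both
inequalities reduce to $(2(n+1)c_2-nc_1^2)\cdot F^{n-2}\ge0$. It remains to show
that $\theta=1$ forces this proportionality.

Rescale by real numbers so that $\vol(F)=H_i^n=1$. Then $q(F)=1$. Let $A_k$ be
the ample parts of Fujita approximations of $F$, with $A_k^n\to1$. Since $F$ is
$H$-nef, $q(A_k)\le q(A_k,F)\le q(F)=1$. By \eqref{eq:KT},
\[
1\ge q(A_k)^{n-1}\ge(A_k^{n-1}\cdot H_1)^2\prod_{i\ge2}(H_i^{n-1}\cdot H_1)
\ge(A_k^{n-1}\cdot H_1)^2\ge(A_k^n)^{2-2/n}.
\]
So $m_k:=A_k^{n-1}\cdot H_1$ tends to $1$. Let $t_k$ be the largest number such
that $A_k-t_kH_1$ is pseudoeffective. Diskant's inequality \cite[Thm.~F]{BFJ09}
states that
\[
m_k^{n/(n-1)}-A_k^n\ge\bigl(m_k^{1/(n-1)}-t_k\bigr)^n .
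\]
Thus $\liminf t_k\ge1$, and $F-H_1$ is pseudoeffective. It follows that
\[
1=q(F)\ge q(F,H_1)\ge q(H_1)\ge1 .
\]
The pseudoeffective class $F-H_1$ therefore has degree zero against the product
$H_1\cdot H$ of ample classes on $X$, so it is numerically trivial. The same
argument applies to each $H_i$.
\end{proof}

\section{Remarks on optimality}\label{sec:opt}

\begin{remark}[The constants]
Let $X$ be a smooth compact ball quotient, with $D=0$ and $H_i=K_X$. Then
$\theta=1$ and $c_2=\frac n{2(n+1)}c_1^2$, so \eqref{eq:c2} and \eqref{eq:MY} are
equalities.
\end{remark}

\begin{remark}[The exponent]\label{rem:exp}
Let $X=S\times T$, where $S$ is a smooth compact ball quotient surface and $T$ is
a manifold of dimension $n-2$ with $K_T$ ample. Take $D=0$ and
$H_i=K_S+\lambda K_T$, and let $\lambda\to\infty$. Both $c_1^2\cdot H$ and
$H_i^n$ have order $\lambda^{n-2}$, so $\theta$ has order $\lambda^{-2(n-2)/n}$.
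Since $3c_2(S)=K_S^2$, we have $(3c_2-c_1^2)\cdot H=O(\lambda^{n-3})$. Therefore
\[
\frac{(3c_2-c_1^2)\cdot H}{c_1^2\cdot H}=O(\lambda^{-1})
=O\bigl(\theta^{\frac n{2(n-2)}}\bigr).
\]
So \eqref{eq:MY} fails for any smaller exponent and any positive constant. In
particular, $V$ cannot be replaced by $c_1^2\cdot H$ in \eqref{eq:c2}.

For $n\ge4$ the exponent is at most $1$, and \eqref{eq:MY} implies the linear
bound $(3c_2-c_1^2)\cdot H\ge\frac{n-2}{2(n+1)}V$. For $n=3$ the example shows
that no such bound holds with a positive constant. We do not determine the best
lower bound at a fixed value $0<\theta<1$.
\end{remark}

\begin{remark}[The negative part]
Let $X$ be the blow-up of an abelian variety at a point, and let $D=E$ be the
exceptional divisor. Then $\Omega^1_X(\log E)\cong\sO_X(E)^{\oplus n}$, with
$P=0$ and $N=nE$. For ample $H_i$ we have $E^2\cdot H<0$, and
\[
c_2=\tfrac{n-1}{2n}N^2,\qquad 3c_2-c_1^2=\tfrac{n-3}{2n}N^2 .
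\]
Thus \eqref{eq:psef} is an equality, and the coefficient of $N^2\cdot H$ cannot
be lowered. Since $c_2\cdot H<0$, the example also shows that movability cannot
be weakened to pseudoeffectivity in Theorem~\ref{thm:c2}.
\end{remark}

\end{document}
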